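\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\out}[1]{\langle\bsigma\rangle_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}}}

\title{Achaotic Rational Verification in Mean-payoff Games\\ by Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
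\maketitle

\begin{abstract}
Achaotic rational verification asks whether the strategies described by a Mealy machine secure a payoff above a threshold against the responses that come closest to subgame perfection. Brice, Raskin, and van den Bogaard showed that this problem is $\PNP$-complete in mean-payoff games, for deterministic and non-deterministic machines. We give a short proof of their theorem. It describes approximate subgame-perfect equilibria directly by linear programs of polynomial size, and needs none of the theory of the negotiation function.
\end{abstract}

\section{Introduction}

A controller that interacts with self-interested agents need not withstand every behavior of theirs, but only those that their interests can explain. \emph{Rational verification} makes this precise. The controller, called \emph{Leader}, commits to a strategy in a game on a graph, the other players answer with an equilibrium, and one asks whether Leader's payoff always exceeds a threshold.

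When the players move in turns, a natural equilibrium notion is the \emph{subgame-perfect equilibrium} (SPE). But a mean-payoff game may have no SPE, so that a strategy may pass the test vacuously. Brice, Raskin, and van den Bogaard~\cite{BRB23} therefore introduced \emph{achaotic} rational verification. There, the answers are the $\eps$-SPEs, in which no deviation gains more than $\eps$, for the least value $\eps_{\min}$ at which such answers exist. Their study of rational verification culminates in the theorem that this problem is $\PNP$-complete in mean-payoff games. That theorem is our subject; we do not revisit their results on other problems and payoff functions.

\subsection{Contributions}

We prove the theorem in full (Theorem~\ref{thm:main}) from three classical facts: memoryless determinacy of zero-sum mean-payoff games, polynomial solvability of linear programming, and the hardness of lexicographic satisfiability.

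The upper bound requires three things: that $\eps_{\min}$ exists, that it has polynomially many bits, and that the existence of an $\eps$-SPE that is bad for Leader can be decided in $\NP$. All three follow from one statement (Theorem~\ref{thm:lp}). Guess a set of vertices for the outcome, and a set of vertices and a lasso for each player and each vertex to which that player may deviate. What remains is a linear program in which $\eps$ is one of the variables.

Two observations keep the proof short. First, each play that we need has to hold down the payoff of only one player, so one vector of edge frequencies describes it. Second, it suffices to turn an $\eps$-SPE into a solution of value $\eps+\delta$ for every $\delta>0$, since there are finitely many programs and each feasible one attains its minimum. We can thus round best-response values and read the solution off the equilibrium, with no fixed point to construct.

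For the lower bound, we lighten the reduction of~\cite{BRB23} by removing its clause players and its player Solver.

\subsection{Related works}

The upper bound of~\cite{BRB23} rests on two earlier papers by the same authors. In~\cite{BRB21}, building on Flesch and Predtetchinski~\cite{FP17}, they characterize $\eps$-SPE outcomes by the $\eps$-fixed points of the \emph{negotiation function}, and they show through a multi-dimensional mean-payoff game that this function is piecewise linear. In~\cite{BRB22}, they bound the size of its least $\eps$-fixed point, and they obtain an $\NP$ algorithm through a further game, the \emph{reduced negotiation game}. Then~\cite{BRB23} uses the continuity of the negotiation function to show that $\eps_{\min}$ exists, and reopens the polyhedral analysis of~\cite{BRB22} to bound its size. These results are collected in Brice's thesis~\cite{Thesis}. The recent overview in~\cite{Weak} still describes this route, and we know of no other. We use none of these results. On the other hand, the algorithm of~\cite{BRB22} handles two-sided thresholds on all payoffs, which we neither need nor reprove.

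Several of our ingredients come from earlier work. Punishing a player by repeating a cycle many times, before moving on to a play that satisfies everyone, is the idea behind the punishment families of~\cite{BRB22}. The zero-sum game in Lemma~\ref{lm:complete} is a finite relative of the Prover--Challenger games of~\cite{FP17,BRB21,BRB22}. Profiles made of one main play and of punishments that restart at each deviation go back to Abreu~\cite{Abreu}. Ummels and Wojtczak~\cite{UW11} use linear programs over edge frequencies for Nash equilibria, and erasing cycles from a play is a standard technique~\cite{EM79,ZP96}. In the lower bound, the idea of writing a valuation in the binary digits of $\eps_{\min}$ is from~\cite{BRB23}. The underlying game without SPE goes back to Solan and Vieille~\cite{SV03}, and the ring of clauses to Ummels~\cite{Ummels08}.

\subsection{Structure of the paper}

Section~\ref{sec:background} fixes the definitions and states the three classical facts. Section~\ref{sec:constructions} removes the Mealy machine and summarizes plays by flows and lassos. Section~\ref{sec:lp} characterizes equilibria by linear programs, and Section~\ref{sec:main} proves the theorem.

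\section{Background}\label{sec:background}

\subsection{Games and strategies}

A \emph{mean-payoff game} $\G$ has a finite set $\Pi$ of players, a finite directed graph $(V,E)$ without dead ends, an initial vertex $v_0$, a partition $(V_i)_{i\in\Pi}$ of $V$, and rewards $r_i:E\to\mathbb{Q}$ written in binary. One player is \emph{Leader}, written $\LL$. The others are the \emph{followers}, and form the set $F$.

For a finite path $g$, we write $|g|$ for its number of edges and $r_i(g)$ for the sum of their rewards. For $\alpha\in\mathbb{R}$, we put
\[ r_i^\alpha(g)=r_i(g)-\alpha|g|. \]
A \emph{history} is a finite path from $v_0$. A \emph{play} is an infinite path $\pi=\pi_0\pi_1\dots$, and $\Occ(\pi)$ is its set of vertices. The \emph{payoff} of player $i$ is $\mu_i(\pi)=\liminf_n \frac1n r_i(\pi_0\dots\pi_n)$. It does not depend on any finite prefix of $\pi$.

A \emph{strategy} $\sigma_i$ picks a successor after each history ending in $V_i$, and a \emph{profile} $\bsigma$ consists of one strategy for each player. If the history $h$ ends in $v$, the \emph{outcome after $h$}, written $\out{h}$, is the play from $v$ obtained when everybody follows $\bsigma$ after $h$. The payoffs of $\bsigma$ are those of $\out{v_0}$.

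\subsection{Equilibria}

Fix a profile $\bsigma$. A history is \emph{admissible} if Leader follows $\sigma_\LL$ along it. An \emph{$i$-extension} of a history $h$ is a history or play that extends $h$, and in which all players except possibly $i$ follow $\bsigma$ after $h$. The \emph{best-response value} $\br_i(h)$ is the supremum of $\mu_i$ over the infinite $i$-extensions of $h$. For $\eps\ge0$, the profile is an \emph{$\LL$-fixed $\eps$-SPE} if
\[ \br_i(h)\le\mu_i(\out{h})+\eps \qquad\text{for every admissible $h$ and every $i\in F$.} \]
We say \emph{$\eps$-equilibrium} for short. An $\eps$-equilibrium is an $\eps'$-equilibrium for all $\eps'\ge\eps$.

\subsection{Mealy machines and the decision problem}

A \emph{Mealy machine} $\M$ for Leader has a finite set $Q$ of states, an initial state $q_0$, and a set $\Delta$ of transitions. A transition that reads $v$ from the state $q$ has the form $(q,v,q')$ if $v\notin V_\LL$, and the form $(q,v,q',w)$ with $vw\in E$ if $v\in V_\LL$. Every pair $(q,v)$ has at least one transition, and $\M$ is \emph{deterministic} if every pair has exactly one. A strategy $\sigma_\LL$ is \emph{compatible} with $\M$ if the histories can be labelled by states $q_h$, starting with $q_0$ on the empty word, so that for every history $hv$ the tuple $(q_h,v,q_{hv})$, or $(q_h,v,q_{hv},\sigma_\LL(hv))$ when $v\in V_\LL$, is in $\Delta$.

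\begin{problem}[Achaotic subgame-perfect rational verification~\cite{BRB23}]
The input consists of $\G$, $\M$, and $t\in\mathbb{Q}$. Is there an $\eps\ge0$ such that $\eps$-equilibria with $\sigma_\LL$ compatible with $\M$ exist, and all of them give Leader a payoff greater than $t$?
\end{problem}

\subsection{Three classical facts}

\begin{fact}[Memoryless determinacy~\cite{EM79,GKK88}]\label{fact:det}
Consider a finite graph without dead ends, possibly with parallel edges, whose edges have rational weights and whose vertices are shared between two players, Min and Max. A memoryless strategy keeps one outgoing edge at each vertex of its player. Either Min has a memoryless strategy that leaves no cycle of positive weight, or Max has one under which, for some vertex $v$, all cycles reachable from $v$ have positive weight.
\end{fact}

The first case occurs when all vertices have mean-payoff value at most $0$, and the second one otherwise.

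\begin{fact}[Linear programming~\cite{Schrijver}]\label{fact:lp}
Rational linear programs can be solved in polynomial time. If such a program is feasible and its objective is bounded below, then the minimum is attained, and is a rational number of polynomial bit size.
\end{fact}

\begin{fact}[Krentel~\cite{Krentel}]\label{fact:krentel}
It is $\PNP$-complete to decide whether a Boolean formula over $x_1,\dots,x_n$ is satisfiable and has $x_n=1$ in its lexicographically greatest satisfying valuation.
\end{fact}

\section{General constructions}\label{sec:constructions}

\subsection{To remove the machine: a product}

Define a game $\G'$ on the vertex set $(Q\times V)\cup\Delta$, with initial vertex $(q_0,v_0)$. At $(q,v)$, Leader picks a transition that reads $v$ from $q$, and all rewards are $0$. That transition belongs to the owner of $v$. From $(q,v,q')$ there is an edge to $(q',w)$ for each $vw\in E$, and from $(q,v,q',w)$ there is a single edge, to $(q',w)$. These edges carry the rewards $2r_i(vw)$.

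\begin{lemma}\label{lm:product}
For every $\eps\ge 0$, the $\eps$-equilibria of $\G'$ yield the same payoff vectors as the $\eps$-equilibria of $\G$ in which $\sigma_\LL$ is compatible with $\M$.
\end{lemma}

\begin{proof}
Each play of $\G'$ projects to a play of $\G$ with the same payoffs. A compatible strategy $\sigma_\LL$, with its labelling, tells Leader which transitions to pick, and so gives a strategy $\sigma'_\LL$ in $\G'$. Conversely, a strategy $\sigma'_\LL$ defines $\sigma_\LL$ and the labelling on the projections of its admissible histories, and arbitrary transitions extend both to the other histories.

In both cases, projection is a bijection from the admissible histories of $\G'$ that end in $\Delta$ to the admissible histories of $\G$, and it preserves the moves available to the followers. It therefore matches their strategies, outcomes and deviations in the two games. An admissible history that ends in $Q\times V$ imposes the same equilibrium condition as its extension by Leader's prescribed move.
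\end{proof}

\begin{remark}
The product in~\cite{BRB23} gives the machine's choices to an indifferent player and considers ordinary SPEs. This also demands rationality after moves that Leader's strategy never makes, which matters for non-deterministic machines. If the machine lets Leader choose between a sink and a game without SPE, then an $\LL$-fixed SPE exists, but that product has no SPE. This is why we keep the equilibria $\LL$-fixed throughout.
\end{remark}

\subsection{To describe payoffs: flows}

The \emph{core} of a set $U\subseteq V$ consists of the vertices of $U$ that can be reached from every vertex of $U$ without leaving $U$. A \emph{flow for $U$} is a map $f:E\to\mathbb{R}_{\ge0}$ of total sum $1$, supported on edges between vertices of the core, whose incoming and outgoing sums agree at each vertex. For fixed $U$, these are linear constraints on $f$. We put $r_i(f)=\sum_e f(e)r_i(e)$.

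\begin{lemma}\label{lm:flow}
\begin{enumerate}
\item[(a)] For each play $\pi$ and player $i$, there is a flow $f$ for $\Occ(\pi)$ with $r_i(f)=\mu_i(\pi)$, and with $r_j(f)\ge\mu_j(\pi)$ for all players $j$.
\item[(b)] For each flow $f$ for $U$ and each $u\in U$, there is a play from $u$ inside $U$ along which the average reward of every player $j$ converges to $r_j(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_n$ be the vector of edge frequencies of $\pi_0\dots\pi_n$. Take a subsequence along which $r_i(f_n)$ tends to $\mu_i(\pi)$ and $f_n$ has a limit $f$. Then $r_j(f)\ge\mu_j(\pi)$ for all $j$. The incoming and outgoing sums of $f_n$ differ by at most $1/n$ at each vertex, so those of $f$ agree. An edge with $f(e)>0$ occurs infinitely often in $\pi$, so its ends are in the core.

(b) Subtracting cycles from $f$ one at a time, write $f=\sum_c a_c\mathbf{1}_c$, where $a_c>0$ and $c$ ranges over some simple cycles in the core. Play in rounds. In round $n$, for each $c$, reach $c$ by a shortest path inside $U$ and go around it $\lfloor na_c\rfloor$ times. This round uses each edge $e$ exactly $nf(e)+O(1)$ times. At any moment of round $n$, the edge $e$ has thus been used $\frac{n^2}{2}f(e)+O(n)$ times in all, and the frequencies converge to $f$.
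\end{proof}

\subsection{To describe early deviations: lassos}

A \emph{lasso} is a path $u_0\dots u_m$ in which $u_0,\dots,u_{m-1}$ are distinct and $u_m=u_k$ for some $k<m$. Its \emph{cycle} is $u_k\dots u_m$. An \emph{$i$-exit} of the lasso is a path $u_0\dots u_jw$ with $j<m$ and $u_j\in V_i$; we allow $w=u_{j+1}$. A lasso has at most $|E|$ exits.

\begin{lemma}\label{lm:lasso}
Let $\pi$ be a play with $\mu_i(\pi)<\alpha$, and let $B=|V|\max_e|r_i(e)-\alpha|$. There is a lasso from $\pi_0$ inside $\Occ(\pi)$ whose cycle $c$ has $r_i^\alpha(c)<0$, with the following property. For each $i$-exit $g$, there is a path $\tilde g$, made of a prefix of $\pi$ followed by the last edge of $g$, such that $r_i^\alpha(\tilde g)\ge r_i^\alpha(g)$ and $r_i^\alpha\ge-B$ on all prefixes of $\tilde g$.
\end{lemma}

\begin{proof}
Weigh paths by $r_i^\alpha$. Read $\pi$ and append its vertices one by one to a current path. When a cycle is closed, erase it if its weight is nonnegative, and stop otherwise. Until we stop, the prefix read so far consists of the current simple path and of nonnegative cycles. It therefore weighs at least as much as that path, which has fewer than $|V|$ edges. In particular its weight is at least $-B$, even after one more edge is added.

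Since $\mu_i(\pi)<\alpha$, the process must stop, and it does so on a lasso $u_0\dots u_m$ with a negative cycle. Each path $u_0\dots u_j$ with $j<m$ was the current path at some moment. For $g=u_0\dots u_jw$, let $\tilde g$ be the prefix read at that moment, followed by $w$.
\end{proof}

\section{Equilibria and linear programs}\label{sec:lp}

In this section there is no machine, and Leader may use any strategy. We fix a threshold $t\in\mathbb{Q}$.

\subsection{The programs}

Let $\Next_i(U)$ be the set of successors of the vertices in $U\cap V_i$. We describe an equilibrium by a main play, indexed by $0$, and by punishments. The punishment indexed by $(i,v)$ is used when the follower $i$ has just deviated to $v$.

\begin{definition}[Skeleton]
A \emph{skeleton} consists of a set $W\subseteq V$, a set $U_0\subseteq V$ containing $v_0$, and, for each $d=(i,v)\in F\times W$, a set $U_d\subseteq V$ with a lasso $\ell_d$ from $v$ inside $U_d$. Writing $D=\{0\}\cup(F\times W)$, we require that $\Next_j(U_d)\subseteq W$ for all $d\in D$ and $j\in F$.
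\end{definition}

\begin{definition}[Program of a skeleton]
The variables are a number $\eps\ge0$, a flow $f_d$ for $U_d$ for each $d\in D$, and two real numbers $\lambda_i(v)$ and $p_i(v)$ for each $(i,v)\in F\times W$. The program minimizes $\eps$ subject to
\begin{align}
r_\LL(f_0)&\le t, \label{c:leader}\\
\lambda_j(w)&\le r_j(f_d)+\eps &&\text{for $d\in D$, $j\in F$, $w\in\Next_j(U_d)$,} \label{c:stable}
\intertext{and, for each $d=(i,v)\in F\times W$, to}
r_i(f_d)&\le\lambda_i(v), \label{c:flow}\\
\lambda_i(w)&\le\lambda_i(v) &&\text{for $w\in\Next_i(U_d)$,} \label{c:level}\\
r_i(c)-\lambda_i(v)|c|&\le0 &&\text{for the cycle $c$ of $\ell_d$,} \label{c:cycle}\\
r_i(g)-\lambda_i(v)|g|&\le p_i(v)-p_i(w) &&\text{for each $i$-exit $g$ of $\ell_d$, with last vertex $w$.} \label{c:exit}
\end{align}
The \emph{value} of a feasible solution is its coordinate $\eps$.
\end{definition}

The \emph{level} $\lambda_i(v)$ is meant to bound what $i$ can obtain after deviating to $v$, so~\eqref{c:stable} says that a deviation gains at most $\eps$. Constraints~\eqref{c:flow} and~\eqref{c:level} enforce that bound against finitely many further deviations. Constraints~\eqref{c:cycle} and~\eqref{c:exit}, with the \emph{potential} $p_i$, extend it to infinitely many. Skeletons and their programs have polynomial size.

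\subsection{From a solution to an equilibrium}

\begin{lemma}\label{lm:sound}
If the program of some skeleton has a feasible solution of value $\eps$, then some $\eps$-equilibrium gives Leader at most $t$.
\end{lemma}

\begin{proof}
For $d\in D$ and $u\in U_d$, fix a play $\chi_{d,u}$ given by Lemma~\ref{lm:flow}(b) for $f_d$. The profile $\bsigma$ tells everybody to follow a \emph{current play}, which is initially $\chi_{0,v_0}$. Suppose that a follower $i$ leaves the current play by moving to $v$, on the $n$-th edge of the history. Then $v\in W$, and we put $d=(i,v)$. The new current play follows $\ell_d$ for $n$ edges, going around its cycle as needed, and then follows $\chi_{d,u}$ from the vertex $u$ reached. It stays inside $U_d$. If Leader leaves the current play, the history is no longer admissible and $\bsigma$ is arbitrary. By~\eqref{c:leader}, the profile gives Leader at most $t$.

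Let $h$ be admissible, let $d$ be the index of its current play, and let $i\in F$. Then $\mu_i(\out{h})=r_i(f_d)$. Consider an infinite $i$-extension $\pi$ of $h$ in which $i$ deviates at least once after $h$. Let these deviations occur on the edges numbered $n_1<n_2<\cdots$ and lead to $v_1,v_2,\dots$ By~\eqref{c:stable} and~\eqref{c:level},
\[ r_i(f_d)+\eps\ \ge\ \lambda_i(v_1)\ \ge\ \lambda_i(v_2)\ \ge\ \cdots \]
Since $W$ is finite, these levels have a final value $\alpha$, and it suffices to prove $\mu_i(\pi)\le\alpha$. If there is a last deviation, this is~\eqref{c:flow}.

Otherwise, let $g_k=\pi_{n_k}\dots\pi_{n_{k+1}}$, weigh paths by $r_i^\alpha$, and fix $\eta>0$. We claim that for all large $k$,
\begin{equation}\label{eq:segment}
r_i^\alpha(g_k)\le p_i(v_k)-p_i(v_{k+1})+\eta|g_k|.
\end{equation}
We may assume that $\lambda_i(v_k)=\alpha$.
\begin{itemize}
\item \emph{If $|g_k|\le n_k$,} then $g_k$ is an $i$-exit of $\ell_{(i,v_k)}$ with some copies of the cycle inserted. The claim follows from~\eqref{c:cycle} and~\eqref{c:exit}.
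\item \emph{If $|g_k|>n_k$,} then $g_k$ consists of a walk along the lasso, a prefix of a play $\chi_{(i,v_k),u}$, and one last edge. By~\eqref{c:cycle}, the weight of the walk is bounded above by a constant. The plays $\chi_{(i,v_k),u}$ are finitely many, and by~\eqref{c:flow} their average weights converge to nonpositive limits. Hence $r_i^\alpha(g_k)\le C+\frac\eta2|g_k|$ for some $C$ independent of $k$. The claim follows because $|g_k|>n_k\to\infty$.
\end{itemize}
When we sum~\eqref{eq:segment}, the potentials telescope, and we get $r_i^\alpha(\pi_0\dots\pi_{n_k})\le\eta n_k+O(1)$. Thus $\mu_i(\pi)\le\alpha+\eta$ for every $\eta>0$.
\end{proof}

\subsection{From an equilibrium to a solution}

\begin{lemma}\label{lm:complete}
If some $\eps$-equilibrium $\bsigma$ gives Leader at most $t$, then for every rational $\delta>0$, the program of some skeleton has a feasible solution of value $\eps+\delta$.
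\end{lemma}

\begin{proof}
\emph{Levels.} Let $W$ be the set of last vertices of admissible histories. For $i\in F$, let $\beta_i(h)$ be the least integer multiple of $\delta$ that is strictly greater than $\br_i(h)$. Payoffs are bounded, so $\beta_i$ takes finitely many values. Let $\lambda_i(v)$ be its minimum over the admissible histories that end in $v$, and call those attaining the minimum \emph{$i$-tight}. If $h$ is admissible and $h'$ is an $i$-extension of $h$ ending in $w$, then $h'$ is admissible and
\begin{equation}\label{eq:mono}
\lambda_i(w)\le\beta_i(h')\le\beta_i(h)\le\mu_i(\out{h})+\eps+\delta.
\end{equation}
Such an $h'$ exists for each $w\in\Next_i(\Occ(\out{h}))$.

\smallskip
\emph{Sets, flows and lassos.} An $i$-tight history $h$ ending in $v$ has $\mu_i(\out{h})\le\br_i(h)<\lambda_i(v)$. So Lemma~\ref{lm:lasso}, applied to $\out{h}$ with $\alpha=\lambda_i(v)$, gives a lasso, which we call $\ell^i(h)$.

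For each $d=(i,v)\in F\times W$, we will choose an $i$-tight history $h$ ending in $v$. We then put $U_d=\Occ(\out{h})$ and $\ell_d=\ell^i(h)$, and take $f_d$ from Lemma~\ref{lm:flow}(a) applied to $\out{h}$ and $i$. We obtain $U_0$ and $f_0$ in the same way from $\out{v_0}$ and $\LL$. Whatever the choices, this is a skeleton. Constraints~\eqref{c:leader}, \eqref{c:flow} and~\eqref{c:cycle} hold by construction. Constraint~\eqref{c:stable}, with value $\eps+\delta$, follows from~\eqref{eq:mono} for the player $j$ and from $\mu_j(\out{h})\le r_j(f_d)$. Constraint~\eqref{c:level} follows from~\eqref{eq:mono} and tightness. It remains to choose the histories so that potentials satisfying~\eqref{c:exit} exist.

\smallskip
\emph{Potentials.} Fix $i\in F$, and consider the following zero-sum game. At $v\in W$, Min moves with weight $0$ to any lasso $\ell^i(h)$ such that $h$ is $i$-tight and ends in $v$. At a lasso that starts in $v$, Max either stays in place with weight $-1$, or picks an $i$-exit $g$ and moves to its last vertex with weight $r_i(g)-\lambda_i(v)|g|$. There are finitely many lassos, so Fact~\ref{fact:det} applies.

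Suppose that Min has a memoryless strategy that leaves no positive cycle. For each $v$, choose an $i$-tight history that yields the lasso she selects at $v$. Let $p_i(v)$ be the greatest weight of a finite path from $v$ under her strategy. This number is finite, and~\eqref{c:exit} holds.

We now rule out the other case, in which Max has a memoryless strategy under which all cycles reachable from some vertex are positive. From there he never stays in place, and by~\eqref{eq:mono} the level $\lambda_i$ never increases. Take a reachable vertex $v\in W$ of least level $\alpha$. All the vertices of $W$ reachable from $v$ then have level $\alpha$.

We turn Max's strategy into a deviation from $\bsigma$. Let $h_1$ be an $i$-tight history ending in $v$. Given the $i$-tight history $h_k$, let Min move to $\ell^i(h_k)$, and let $g_k$ be the exit with which Max answers. Extend $h_k$ along the path $\tilde g_k$ of Lemma~\ref{lm:lasso}, and call the result $h_{k+1}$. It is an $i$-extension of $h_k$ whose last vertex has level $\alpha=\beta_i(h_k)$. By~\eqref{eq:mono} it is $i$-tight, and the construction goes on.

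The histories $h_k$ converge to an infinite $i$-extension $\pi$ of $h_1$. The sums $\sum_{k\le n}r_i^\alpha(g_k)$ are bounded below, since they are weights of paths in a finite graph whose cycles are positive. By Lemma~\ref{lm:lasso}, so are the sums $\sum_{k\le n}r_i^\alpha(\tilde g_k)$, and each prefix of each $\tilde g_k$ weighs at least $-B$. Hence $r_i^\alpha$ is bounded below on all prefixes of $\pi$. This gives $\mu_i(\pi)\ge\alpha=\beta_i(h_1)>\br_i(h_1)$, contrary to the definition of $\br_i(h_1)$.
\end{proof}

\subsection{The characterization}

Let $e(t)$ be the least optimal value among the programs of all skeletons, or $+\infty$ if none is feasible. There are finitely many skeletons, so by Fact~\ref{fact:lp} a finite $e(t)$ is the value of a feasible solution.

\begin{theorem}\label{thm:lp}
There is an $\eps$-equilibrium giving Leader at most $t$ if and only if $\eps\ge e(t)$. When $e(t)$ is finite, it is a rational number whose bit size is polynomial in that of $\G$ and $t$. Given $\G$, $t$ and $x\in\mathbb{Q}$, deciding whether $e(t)\le x$ is in $\NP$.
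\end{theorem}

\begin{proof}
If $\eps\ge e(t)$, Lemma~\ref{lm:sound} provides the equilibrium. Conversely, such an equilibrium gives $e(t)\le\eps+\delta$ for all rational $\delta>0$, by Lemma~\ref{lm:complete}. The size bound comes from Fact~\ref{fact:lp}. To certify that $e(t)\le x$, guess a skeleton and solve its program.
\end{proof}

\section{Achaotic rational verification}\label{sec:main}

\begin{theorem}[Brice, Raskin, and van den Bogaard~\cite{BRB23}]\label{thm:main}
Achaotic subgame-perfect rational verification of mean-payoff games is $\PNP$-complete, both for arbitrary Mealy machines and for deterministic ones.
\end{theorem}

We prove the upper bound for arbitrary machines, and the lower bound for a deterministic machine with one state.

\subsection{Easiness}

By Lemma~\ref{lm:product}, we may work in $\G'$ and forget the machine. Let $R$ be the greatest absolute value of a reward there. Every profile is a $2R$-equilibrium and gives Leader at most $R$. By Theorem~\ref{thm:lp}, $\eps$-equilibria therefore exist exactly when $\eps\ge e(R)$, and $\eps_{\min}=e(R)\le2R$. By the same theorem, all $\eps$-equilibria give Leader more than $t$ exactly when $\eps<e(t)$. So the instance is positive if and only if
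\[ e(R)<e(t). \]
Take $N$, polynomial in the input size, such that these two numbers have denominators at most $2^N$ when they are finite. If they differ, they differ by at least $4^{-N}$. A binary search with polynomially many $\NP$ queries finds the least multiple $x$ of $4^{-N}$ with $e(R)\le x$. The instance is positive if and only if $e(t)>x$, which one more query decides. \qed

\subsection{Hardness}

For a valuation $\nu$ of $x_1,\dots,x_n$, put $[\nu]=\sum_k\nu(x_k)2^{-k}$. This number lies in $[0,1)$ and increases strictly with the lexicographic order. We reduce from the following problem: given a satisfiable CNF formula $\varphi$, with least satisfying valuation $\nu^*$, is $\nu^*(x_n)=0$?

That problem is $\PNP$-hard by Fact~\ref{fact:krentel}. Indeed, negating all variables turns Krentel's question into whether a formula $\psi$ has a least satisfying valuation that ends in $0$. The formula $(x_0\vee\psi)\wedge(\neg x_0\vee x_n)$, with a new first variable $x_0$, is satisfiable and has the same answer. To put it in CNF, append a variable for each gate and then a copy of $x_n$, with clauses that determine them from the earlier variables.

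\paragraph{The game.}
Write $\varphi=C_1\wedge\dots\wedge C_m$. Adding clauses if needed, assume that $C_k=x_k\vee\neg x_k$ for $k\le n$. The followers are Alice, Bob, and the $2n$ literals. Leader owns no vertex, her machine has one state, and $t=-1$. The initial vertex is $a$. In the table below, $C_{m+1}$ means $C_1$, each edge carries the rewards listed for its source, and all other rewards are $0$.

\begin{center}
\begin{tabular}{l|l|l|l}
Vertex & Owner & Successors & Rewards\\ \hline
$a$ & Alice & $b$, $C_1$ & Alice: $-2$, Bob: $2$\\
$b$ & Bob & $a$, $c$ & Alice: $-2$, Bob: $2$\\
$c$ & Bob & $c$ & Bob: $1$\\
$s$ & Bob & $s$ & Alice: $-1$\\
$C_k$ & Bob & $(k,y)$ for $y\in C_k$ & \\
$(k,y)$ & literal $y$ & $C_{k+1}$, $s$ & the literal opposite to $y$: $-4m$\\
 & & & Alice: $-2m\cdot2^{-k}$, if $k\le n$ and $y=x_k$\\
 & & & Leader: $-2m$, if $k=n$ and $y=x_n$
\end{tabular}
\end{center}

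The vertices $C_k$ and $(k,y)$ form the \emph{ring}, and one lap has $2m$ edges. A play that enters the ring gives Bob $0$ and Alice at least $-1$. Say that it \emph{follows $\nu$} if it stays in the ring forever and visits only literals that are true under $\nu$. In that case $\nu$ satisfies $\varphi$, Alice gets $-[\nu]$, and Leader gets $-\nu(x_n)$.

\begin{lemma}\label{lm:hard1}
There is a $[\nu^*]$-equilibrium whose outcome from $a$ follows $\nu^*$.
\end{lemma}

\begin{proof}
Alice always moves to $C_1$. Bob moves from $b$ to $c$, and from each clause to a literal that is true under $\nu^*$. True literals stay in the ring, and false literals move to $s$.

Consider any subgame. A true literal gets $0$, which is its greatest possible payoff. A false literal either moves first and gets $0$, or never gets to move. Bob's choices affect his payoff only at $b$, where he gets $1$ and would get $0$ by deviating. Alice gets to move only if the subgame starts at $a$, where she gets $-[\nu^*]$ and would get $0$ by deviating.
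\end{proof}

\begin{lemma}\label{lm:hard2}
Let $\bsigma$ be an $\eps$-equilibrium with $\eps<1$. Then $\out{h}$ enters the ring for some history $h$ ending in $a$. For every such $h$, it follows a valuation $\nu$ with $[\nu]\le\eps$.
\end{lemma}

\begin{proof}
First, Bob moves to $c$ after $(ab)^k$ for infinitely many $k$. Otherwise, for large $k$, the outcome after $(ab)^k$ either stays in $\{a,b\}$ or enters the ring. In the former case Alice gains at least $1$ by entering the ring, and in the latter Bob gains $1$ by moving to $c$.

Next, Alice moves to $C_1$ after some history. Otherwise Bob, when told to move to $c$, would gain $1$ by always returning to $a$.

Now let $h$ end in $a$, and let $\pi=\out{h}$ enter the ring. By the first paragraph, Alice can obtain $0$ by always moving to $b$. So $\pi$ gives her at least $-\eps>-1$, and it avoids $s$. For each $k\le n$, every lap costs the players $x_k$ and $\neg x_k$ at least $4m$ in total. A sum of limits inferior is at most the limit inferior of the sum, so one of these two players gets at most $-1$. The play $\pi$ never visits a vertex of that player, who would otherwise gain at least $1$ by moving to $s$. Declare that literal false. This defines a valuation $\nu$ that $\pi$ follows, and Alice's payoff shows that $[\nu]\le\eps$.
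\end{proof}

The two lemmas give $\eps_{\min}=[\nu^*]$. If $\nu^*(x_n)=1$, the profile of Lemma~\ref{lm:hard1} is an $\eps$-equilibrium for every $\eps\ge\eps_{\min}$ and gives Leader $-1$, so the instance is negative. If $\nu^*(x_n)=0$, then by Lemma~\ref{lm:hard2} the outcome of each $\eps_{\min}$-equilibrium either avoids the ring or follows $\nu^*$. Leader gets $0$ in both cases, so the instance is positive. The game is built in polynomial time, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
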